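# A short proof of the large deviation principle for mean-field Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu proved the large deviation principle for the empirical measure of a mean-field Gibbs measure with measurable many-body potentials whose negative parts have all exponential moments. We give a short proof in which the potentials are never approximated or truncated, and which uses neither Sanov's theorem nor Varadhan's lemma. The free energy is a relative entropy with respect to the Gibbs weight of a *fixed* number of particles, and Hölder's inequality compares the $n$-particle system with that fixed system. The same proof gives a stronger theorem, whose only integrability assumption is that one partition function is finite.

## 1. The theorem

Let $(S,\rho)$ be a complete separable metric space. Let $\mathcal P(S)$ be its space of Borel probability measures, with the weak topology. Fix $\alpha\in\mathcal P(S)$. A confining potential $V$ and a reference measure $m$ are absorbed by taking $\alpha\propto e^{-V}m$, as in [LW].

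For $x\in S^n$, let $L_n=\frac1n\sum_i\delta_{x_i}$. For a function $g$ on $S^k$ with $k\le n$, let $U_n(g)$ be the average of $g(x_{i_1},\dots,x_{i_k})$ over all ordered $k$-tuples of distinct indices in $\{1,\dots,n\}$.

Given Borel potentials $W^{(k)}:S^k\to(-\infty,\infty]$, $2\le k\le N$, put for $n\ge N$
$$
E_n=\sum_{k=2}^N U_n(W^{(k)}),\qquad Q_n=e^{-nE_n}\alpha^{\otimes n},\qquad Z_n=Q_n(S^n).
$$
When $0<Z_n<\infty$, the Gibbs measure is $P_n=Q_n/Z_n$.

For a probability measure $\mu$ and a finite measure $\gamma$, the relative entropy is $H(\mu|\gamma)=\int\log\frac{d\mu}{d\gamma}\,d\mu$ if $\mu\ll\gamma$, and $+\infty$ otherwise. The free energy is
$$
H_W(\nu)=H(\nu|\alpha)+\sum_{k=2}^N\int W^{(k)}\,d\nu^{\otimes k}
$$
if $H(\nu|\alpha)<\infty$ and each negative part $W^{(k),-}$ is $\nu^{\otimes k}$-integrable. Otherwise $H_W(\nu)=+\infty$.

Finite measures $\Gamma_n$ on $\mathcal P(S)$ *satisfy the LDP with rate* $I:\mathcal P(S)\to(-\infty,\infty]$ if $I$ has compact sublevel sets and, for all closed $F$ and open $G$,
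$$
\limsup_n\tfrac1n\log\Gamma_n(F)\le-\inf_F I,\qquad
\liminf_n\tfrac1n\log\Gamma_n(G)\ge-\inf_G I .
$$

**Theorem 1** (Liu–Wu [LW]). *Assume:*

1. *$\int e^{\lambda W^{(k),-}}d\alpha^{\otimes k}<\infty$ for all $\lambda>0$ and all $k$;*
2. *some $\nu\in\mathcal P(S)$ satisfies $H(\nu|\alpha)+\int W^{(k),+}d\nu^{\otimes k}<\infty$ for all $k$.*

*Then $H_W$ has compact sublevel sets, $\inf H_W$ is finite, and the laws $P_n(L_n\in\cdot)$ satisfy the LDP with rate $I_W=H_W-\inf H_W$. Moreover, for every $\nu\in\mathcal P(S)$,*
$$
I_W(\nu)=\lim_n\tfrac1nH(\nu^{\otimes n}|P_n).
$$

The last formula is stated in [LW] for $\nu\ll\alpha$ with all $W^{(k),-}$ integrable; we prove it for all $\nu$. Assumptions 1 and 2 are hypothesis (A1) of [LW], read with one $\nu$ for all $k$. That reading is forced, since the conclusion $\inf H_W<\infty$ implies it.

## 2. Previous proofs, and what is new

Léonard [Le] proved the LDP for pair interactions under continuity assumptions. Lower semicontinuous potentials that are bounded below were treated by variational methods by Dupuis, Laschos and Ramanan [DLR], Berman [Be] and García-Zelada [GZ]. For merely measurable potentials I know of the following approaches.

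- **Liu and Wu [LW]** combine de la Peña's decoupling inequality with an inductive moment bound to approximate the potentials by bounded continuous ones. They then use Sanov's theorem, the theorem on exponentially good approximations, Varadhan's lemma and a further truncation. Their lower bound uses the law of large numbers for $U$-statistics.
- **Eichelsbacher and Schmock [ES]** prove an LDP for $U$-empirical measures in topologies that make integration of certain unbounded kernels continuous. This can replace the first part of [LW]. Varadhan's lemma, the truncation and the separate lower bound are still needed to reach Theorem 1.
- **Berman [Be]** treats pair potentials on a compact space when both $W^+$ and $W^-$ have all exponential moments. He uses Gamma-convergence on $\mathcal P(\mathcal P(S))$ and Orlicz duality.
- **Hoeksema, Holding, Maurelli and Tse [HHMT]** extend Varadhan's lemma to discontinuous energies, and apply it through approximating potentials.

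These approaches handle entropy and energy separately, so they must overcome the discontinuity of the energy. We keep the two together, inside the measure $Q_r$ for one fixed $r$. This gives the following statement.

**Theorem 2.** *Suppose only that $Z_r<\infty$ for some $r\ge N$, and define*
$$
J(\nu)=\tfrac1rH(\nu^{\otimes r}|Q_r).
$$

- **(a)** *For all $n\ge r$ we have $Z_n<\infty$, and $J(\nu)=\frac1nH(\nu^{\otimes n}|Q_n)$ for every $\nu$.*
- **(b)** *The measures $Q_n(L_n\in\cdot)$ satisfy the LDP with rate $J$.*
- **(c)** *If $J\not\equiv+\infty$, then $\inf J$ is finite, $P_n$ is defined for $n\ge r$, and the laws $P_n(L_n\in\cdot)$ satisfy the LDP with rate*
$$
J(\nu)-\inf J=\lim_n\tfrac1nH(\nu^{\otimes n}|P_n).
$$

The hypothesis $Z_r<\infty$ cannot be weakened, since without it no $P_n$ exists. Theorem 1 follows by checking that $J=H_W$.

To my knowledge, Theorem 2 and the reduction to a fixed $Q_r$ are new. The ingredients are classical. Lemma 3 below is a case of Finner's generalized Hölder inequality [Fi], and its version with $\lfloor n/r\rfloor$ independent blocks goes back to Hoeffding [Ho]. We include its short proof. The covering, tightness and change-of-measure arguments follow the textbook proofs of the theorems of Cramér and Sanov [DZ].

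### Facts used without proof

Besides elementary integration theory, Theorems 1 and 2 use only the following.

**Weak convergence.** The map $\nu\mapsto\nu^{\otimes r}$ is continuous. Every probability measure on $S$ is tight, and closed tight subsets of $\mathcal P(S)$ are compact [Bi]. Empirical measures of i.i.d. samples of law $\nu$ converge to $\nu$ almost surely [Du, Theorem 11.4.1].

**The Donsker–Varadhan formula.** For a probability measure $\mu$ and a finite measure $\gamma$ on a Polish space,
$$
H(\mu|\gamma)=\sup\Big\{\int g\,d\mu:\ g\text{ bounded and continuous},\ \int e^g\,d\gamma\le1\Big\}. \tag{1}
$$
This is [DE, Lemma 1.4.3(a)], after normalizing $\gamma$ and adding a constant to $g$. If $\gamma=0$, both sides are $+\infty$.

## 3. Proof of Theorem 2

Throughout, $n\ge r$. A uniformly chosen $k$-tuple from a uniformly chosen $r$-tuple is itself uniform, so
$$
E_n=U_n(E_r). \tag{2}
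$$

### Step 1. Hölder's inequality

**Lemma 3.** *For every Borel $w:S^r\to(-\infty,\infty]$,*
$$
\int e^{-nU_n(w)}\,d\alpha^{\otimes n}\le\Big(\int e^{-rw}\,d\alpha^{\otimes r}\Big)^{n/r}.
$$

*Proof.* Let $T$ be the set of ordered $r$-tuples of distinct indices. Each index occurs in exactly $d=r|T|/n$ of them. The integrand on the left is $\prod_{t\in T}f_t^{1/d}$, where $f_t=e^{-rw(x_{t_1},\dots,x_{t_r})}$.

Integrate in $x_1$, and apply Hölder's inequality to the $d$ factors whose tuple contains $1$. The result is at most the same product with every $f_t$ replaced by $\int f_t\,\alpha(dx_1)$, with the convention $0\cdot\infty=0$. Each new $f_t$ still depends only on variables indexed by $t$, so we can repeat this for $x_2,\dots,x_n$. At the end every $f_t$ has become $\int e^{-rw}d\alpha^{\otimes r}$, and the total exponent is $|T|/d=n/r$. ∎

Taking $w=E_r$ and using (2) gives $Z_n\le Z_r^{n/r}<\infty$.

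Call a Borel function $g:S^r\to\mathbb R$ *admissible* if $\int e^g\,dQ_r\le1$. For such $g$, taking $w=E_r-g/r$ gives $\int e^{(n/r)U_n(g)}dQ_n\le1$. By Markov's inequality,
$$
Q_n\big(U_n(g)\ge ra\big)\le e^{-na}\qquad\text{for admissible $g$ and all } a\in\mathbb R. \tag{3}
$$

### Step 2. Exponential tightness

Fix $a\in\mathbb R$, and choose $b\ge|a|$ with $Z_r<e^{rb}$. For each integer $j\ge1$, choose a compact $K_j\subset S$ such that
$$
g_j(x)=j(a+b+j)\sum_{i=1}^r\mathbf 1_{K_j^c}(x_i)-rb
$$
is admissible. This is possible by dominated convergence: as the compact set increases to a set of full $\alpha$-measure, $\int e^{g_j}dQ_r$ tends to $e^{-rb}Z_r<1$.

The set
$$
\mathcal K_a=\{\mu\in\mathcal P(S):\mu(K_j^c)\le1/j\text{ for all }j\}
$$
is closed and tight, hence compact. If $L_n(K_j^c)>1/j$, then $U_n(g_j)\ge r(a+j)$. So (3) gives
$$
Q_n(L_n\notin\mathcal K_a)\le\sum_{j\ge1}e^{-n(a+j)}\le e^{-na}. \tag{4}
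$$

### Step 3. The upper bound

Fix $a\in\mathbb R$. By (1), the set $\{J>a\}$ is the union of the open sets
$$
O_g=\Big\{\mu\in\mathcal P(S):\int g\,d\mu^{\otimes r}>ra\Big\},
$$
where $g$ ranges over the bounded continuous admissible functions. In particular, $J$ is lower semicontinuous.

Among $r$ independent uniform indices in $\{1,\dots,n\}$, a repetition has probability at most $r^2/(2n)$. Hence
$$
\Big|U_n(g)-\int g\,dL_n^{\otimes r}\Big|\le \frac{r^2\|g\|_\infty}{n}.
$$
Applying (3) with $a-r\|g\|_\infty/n$ in place of $a$ gives
$$
Q_n(L_n\in O_g)\le e^{r\|g\|_\infty}e^{-na}. \tag{5}
$$

Now let $F$ be closed and $a<\inf_FJ$. Finitely many sets $O_g$ cover the compact set $F\cap\mathcal K_a$. By (4) and (5), $Q_n(L_n\in F)\le Ce^{-na}$ with $C$ independent of $n$. Letting $a\uparrow\inf_FJ$ proves the upper bound.

### Step 4. Part (a) and the lower bound

If $\nu\not\ll\alpha$, both sides of the identity in (a) are $+\infty$. So let $\nu=u\alpha$. Put $v=\log u$ on $B=\{u>0\}$ and $v=0$ elsewhere, and set
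$$
\ell_n=\frac1n\sum_{i=1}^nv(x_i)+E_n .
$$
By (2) and the definition of $Q_n$,
$$
\ell_n=U_n(\ell_r),\qquad e^{-n\ell_n}\,\nu^{\otimes n}=\mathbf 1_{B^n}Q_n. \tag{6}
$$

Since $Z_n<\infty$, the second identity shows that $\ell_n^-$ is $\nu^{\otimes n}$-integrable. It also gives $H(\nu^{\otimes n}|Q_n)=n\int\ell_n\,d\nu^{\otimes n}$. Indeed, if $\nu^{\otimes n}$ charges the $Q_n$-null set $\{E_n=\infty\}$, both sides are $+\infty$. Otherwise $n\ell_n=\log(d\nu^{\otimes n}/dQ_n)$ holds $\nu^{\otimes n}$-almost everywhere. The first identity in (6) now yields
$$
\tfrac1nH(\nu^{\otimes n}|Q_n)=\int\ell_r\,d\nu^{\otimes r}=J(\nu), \tag{7}
$$
which proves (a).

Let $G$ be open, and let $\nu\in G$ satisfy $J(\nu)<\infty$. Then $\nu\ll\alpha$ and $\ell_r\in L^1(\nu^{\otimes r})$. Put $A_n=\{L_n\in G\}$ and $p_n=\nu^{\otimes n}(A_n)$, so that $p_n\to1$. For large $n$, (6) and Jensen's inequality give
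$$
Q_n(A_n)\ge\int_{A_n}e^{-n\ell_n}\,d\nu^{\otimes n}
\ge p_n\exp\Big(-\frac n{p_n}\int_{A_n}\ell_n\,d\nu^{\otimes n}\Big).
$$
Because $A_n$ is invariant under permutations of the coordinates,
$$
\int_{A_n}\ell_n\,d\nu^{\otimes n}=\int_{A_n}\ell_r(x_1,\dots,x_r)\,d\nu^{\otimes n}.
$$
This tends to $J(\nu)$, since $\ell_r$ is integrable and $p_n\to1$. Thus $\liminf_n\frac1n\log Q_n(A_n)\ge-J(\nu)$, which proves the lower bound.

### Step 5. Conclusion

Apply the lower bound to the open set $\mathcal K_a^c$ and compare with (4). This gives $\{J<a\}\subset\mathcal K_a$ for every $a$. The sublevel sets of $J$ are closed, so they are compact. This proves (b).

If $J\not\equiv+\infty$, then $\inf J$ is attained and finite, and (a) shows that $Z_n>0$. Taking $F=G=\mathcal P(S)$ in (b) gives $\frac1n\log Z_n\to-\inf J$. Part (c) now follows from $P_n=Q_n/Z_n$ and
$$
\tfrac1nH(\nu^{\otimes n}|P_n)=J(\nu)+\tfrac1n\log Z_n. \qquad ∎
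$$

## 4. Proof of Theorem 1

We need assumption 1 only through the following consequence: for some $r\ge N$, $\theta>1$ and $\varepsilon>0$,
$$
\int e^{\theta rE_r^-}d\alpha^{\otimes r}<\infty
\qquad\text{and}\qquad
\int e^{\varepsilon W^{(k),-}}d\alpha^{\otimes k}<\infty\quad(2\le k\le N). \tag{8}
$$
Under assumption 1 this holds with $r=N$, by Hölder's inequality and the bound $E_N^-\le\sum_kU_N(W^{(k),-})$.

Condition (8) implies $Z_r<\infty$, so Theorem 2 applies. We claim that $J=H_W$.

Both functions are $+\infty$ unless $\nu\ll\alpha$. For $\nu\ll\alpha$, take $v$ as in Step 4 and put $D=\sum_{i=1}^rv(x_i)$. Then $\int D\,d\nu^{\otimes r}=rH(\nu|\alpha)$. For any Borel $h:S^r\to\mathbb R$,
$$
\int(h-D)^+\,d\nu^{\otimes r}\le\int e^{h-D}\,d\nu^{\otimes r}\le\int e^h\,d\alpha^{\otimes r}. \tag{9}
$$

*Suppose $H(\nu|\alpha)<\infty$.* Then $D$ is integrable. By (9) with $h=\varepsilon W^{(k),-}(x_1,\dots,x_k)$, so is each $W^{(k),-}$. We may therefore integrate $\ell_r$ term by term in (7), which gives $J(\nu)=H_W(\nu)$. This value is finite for the measure $\nu$ of assumption 2.

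*Suppose $H(\nu|\alpha)=\infty$.* With $h=\theta rE_r^-$,
$$
r\ell_r\ge D-\frac h\theta\ge\Big(1-\frac1\theta\Big)D-\frac1\theta(h-D)^+ .
$$
The last term is integrable by (9). So (7) gives $J(\nu)=+\infty=H_W(\nu)$.

Thus $J=H_W\not\equiv+\infty$, and every assertion of Theorem 1 follows from Theorem 2(b) and (c). ∎

## 5. Two complements

### The Wasserstein topology

The second theorem of [LW] follows from the same proof. Let $p\ge1$ and $x_0\in S$. Let $\mathcal P_p(S)$ be the space of probability measures with finite $p$-th moment, equipped with the $p$-Wasserstein metric.

**Corollary 4.** *In Theorem 1, assume also that $\int e^{\lambda\rho(x,x_0)^p}\alpha(dx)<\infty$ for all $\lambda>0$. Then the LDP holds on $\mathcal P_p(S)$ with the same rate.*

*Proof.* We use one further standard fact [Vi, Definition 6.8 and Theorem 6.9]. Convergence in $\mathcal P_p(S)$ is equivalent to weak convergence together with convergence, or equivalently uniform integrability, of the $p$-th moments.

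Take $r=N$ and $\psi=1+\rho(\cdot,x_0)^p$. By the Cauchy–Schwarz inequality, $\int e^{c\sum_i\psi(x_i)}dQ_N<\infty$ for all $c>0$. So Step 2 works with $\psi\mathbf 1_{K_j^c}$ in place of $\mathbf 1_{K_j^c}$. It gives (4) for
$$
\mathcal K_a=\Big\{\mu:\int_{K_j^c}\psi\,d\mu\le1/j\text{ for all }j\Big\}.
$$
This set is weakly closed, tight, and has uniformly integrable $p$-th moments. It is therefore a compact subset of $\mathcal P_p(S)$ on which the two topologies agree.

Steps 3 and 5 now give the upper bound and the compactness of sublevel sets in $\mathcal P_p(S)$. Step 4 gives the lower bound, because i.i.d. samples from $\nu\in\mathcal P_p(S)$ satisfy $L_n\to\nu$ in $\mathcal P_p(S)$ almost surely. ∎

### The sharp exponent for pair interactions

Let $N=2$ and $W=W^{(2)}$, so that $E_2=U_2(W)$. Suppose that
$$
\int e^{\lambda W^-}d\alpha^{\otimes2}<\infty\quad\text{for a single }\lambda>2 .
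$$
Then (8) holds with $r=2$ and $\theta=\lambda/2$, by the Cauchy–Schwarz inequality. So this condition can replace assumption 1 in Theorem 1. If the integral is finite for $\lambda=2$, then $Z_2<\infty$ and Theorem 2 still applies.

The constant $2$ cannot be lowered. Let $\alpha$ be Lebesgue measure on $[0,1]$, and let $W(x,y)=\log\max(x,y)$, with $W(0,0)=0$. Then $e^{\lambda W^-}$ is integrable for every $\lambda<2$. But for every $n\ge2$,
$$
Z_n\ge\int_{[0,1]^n}(\max_ix_i)^{-n}\,dx=\int_0^1\frac{n\,dt}{t}=\infty .
$$

Berman [Be, §1.2] asked whether his LDP for measurable pair potentials extends to the case where $e^{-\beta W}$ is integrable only for $\beta>\beta_0$, with $\beta_0<0$. In the present normalization of the energy, the above answers this. The LDP for the potential $\beta W$ holds for every $\beta>\beta_0/2$, and this range cannot be enlarged in general.
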